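\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}

\begin{document}
\title{Constituents of Characters Induced from Cyclic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cyclic subgroup of a finite group $G$ and let $\theta$ be a
linear character of $H$. Navarro and Tiep conjectured that $\theta^G$ has an
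irreducible constituent whose degree divides $|G:H|$. We prove this for all
finite groups away from a fixed finite set of primes: there is an absolute
constant $n_0$ such that some constituent $\chi$ satisfies
$|G:H|/\chi(1)\in\mathbb Z[1/n_0]$. The conjecture itself follows whenever
$|H|$ and $n_0$ have at most one prime divisor in common. We reduce the
conjecture to a condition on simple groups, and we verify this condition for
all but finitely many simple groups and for every $\PSL_2(q)$. The remaining
finite verification is not carried out.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

The degree of an irreducible character of a finite group $G$ divides the index
of every abelian normal subgroup, but it need not divide the index of a cyclic
subgroup. Navarro and Tiep proposed the following substitute. It is their
Conjecture A, which we quote from \cite[\S4]{Lee}.

\begin{conj}[Navarro--Tiep]\label{NT}
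Let $H$ be a cyclic subgroup of a finite group $G$ and let $\theta\in\Irr(H)$.
Then $\theta^G$ has an irreducible constituent $\chi$ such that $\chi(1)$
divides $|G:H|$.
\end{conj}

Since $\theta^G(1)=|G:H|$, each prime $p$ admits a constituent $\chi$ with
$\chi(1)_p\le|G:H|_p$. The problem is to find one constituent which serves all
primes at once.

The closest earlier result known to us is due to Lee
\cite[Proposition 4.4]{Lee}, who derives it from a proof of Wilde's conjecture
on zeros of characters. It gives a constituent of degree dividing $d\,|G:H|$,
where $d$ is the order $o(\theta)$ divided by its radical. It establishes
Conjecture \ref{NT} when $o(\theta)$ is squarefree, and also when $o(\theta)$
has the same prime divisors as $|H|$ and is divisible by the square of at most
one prime. The method uses nonzero values of $\theta^G$. When $o(\theta)$ has
square factors, $\theta^G$ may vanish on the generators of $H$.

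Our main result allows $\theta$ to have arbitrary order.

\begin{thm}\label{main}
There is a positive integer $n_0$ with the following property. Let $G$ be a
finite group, $H$ a cyclic subgroup, $\theta\in\Irr(H)$ and $p$ a prime. Then
$\theta^G$ has an irreducible constituent $\chi$ such that every prime in the
denominator of $|G:H|/\chi(1)$ divides $n_0$ and is different from $p$.

In particular, Conjecture \ref{NT} holds whenever $|H|$ and $n_0$ have at most
one prime divisor in common.
\end{thm}

The proof goes through a property of nonabelian simple groups, which we call
being \emph{good} (Definition \ref{good}). For a given simple group it is a
finite condition on the characters of the Schur cover.

\begin{thm}\label{main2}\
\begin{itemize}
\item[(i)] Conjecture \ref{NT} holds for $G$ if every nonabelian simple section
of $G$ is good.
\item[(ii)] All but finitely many nonabelian finite simple groups are good.
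\item[(iii)] Every simple group $\PSL_2(q)$ is good. Hence Conjecture \ref{NT}
holds for every group whose composition factors are cyclic or of the form
$\PSL_2(q)$.
\end{itemize}
\end{thm}

We do not prove the conjecture in full. It would follow from the goodness of
the finitely many simple groups left over in (ii), which include the sporadic
groups. Our estimates are asymptotic, and we make neither that list nor $n_0$
explicit. Theorems \ref{main} and \ref{main2}(ii) use the classification of
finite simple groups. The solvable case needs only standard Clifford theory,
and we claim no priority for it.

For groups of Lie type, divisibility comes from choosing a constituent of a
Gelfand--Graev character in a Lusztig series whose orbit under a given
automorphism is short. Such a character is large enough to contain every
linear character of a cyclic subgroup which is compatible with the centre. In
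large rank we prove this with the character bound of Larsen and Tiep \cite{LT}.

The paper is organized as follows. Section \ref{sec:adm} introduces admissible
characters and good simple groups. Section \ref{sec:cycle} passes from a simple
group to its direct powers, and Section \ref{sec:red} proves the reduction
theorem. Alternating groups are treated in Section \ref{sec:alt}, groups of Lie
type in Section \ref{sec:lie}, and the groups $\PSL_2(q)$ in Section
\ref{sec:ex}. In Section \ref{sec:end} we deduce the two theorems above.

\section{{\bf Admissible characters}}\label{sec:adm}

All abstract groups are finite and all characters are complex. Our notation
follows \cite{I}. For $D\le N$ and $\lambda\in\Irr(D)$, we write
$\Irr(N|\lambda)$ for the set of irreducible constituents of $\lambda^N$.
Throughout, $\pi$ is a set of primes.

\begin{defn}
Let $\sigma\in\Aut(N)$, let $D\le N$ be $\sigma$-stable, and let $\lambda$ be a
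$\sigma$-invariant linear character of $D$. For $\varphi\in\Irr(N)$, let
$t_\sigma(\varphi)$ be the length of its $\langle\sigma\rangle$-orbit. We call
$\varphi\in\Irr(N|\lambda)$ \emph{$\pi$-admissible} if
\[
\bigl(t_\sigma(\varphi)\,\varphi(1)\bigr)_\pi\quad\text{divides}\quad|N:D|.
\]
\end{defn}

\begin{defn}\label{good}
Let $L$ be a perfect group with centre $Z$. A \emph{datum} for $L$ is a triple
$(D,\lambda,\sigma)$ in which
\begin{itemize}
\item[(i)] $Z\le D\le L$ and $D/Z$ is cyclic, so that $D$ is abelian;
\item[(ii)] $\lambda\in\Irr(D)$;
\item[(iii)] $\sigma\in\Aut(L)$ stabilizes $D$, acts trivially on $D/Z$, and
fixes $\lambda$.
\end{itemize}
A nonabelian simple group is \emph{$\pi$-good} if every datum for its Schur
cover has a $\pi$-admissible character. In both definitions we omit $\pi$ when
it is the set of all primes.
\end{defn}

\begin{lem}\label{affine}
Let $A$ be a transitive abelian permutation group on a finite set $\Omega$, and
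let $\sigma$ be a permutation of $\Omega$ normalizing $A$. Then $\sigma$ has a
cycle whose length divides $|\Omega|$.
\end{lem}

\begin{proof}
The group $A$ is regular, so we may identify $\Omega$ with $A$ and $\sigma$
with an affine map. This map is a direct product of affine maps of the Sylow
subgroups, so we may assume that $A$ is a $p$-group. The $p'$-part of $\sigma$
has a fixed point, namely the barycentre of any of its orbits. The
$\sigma$-cycle through this point has $p$-power length at most $|A|$.
\end{proof}

\begin{lem}\label{abelian}
If $D$ is normal in $N$ and $N/D$ is abelian, then $\Irr(N|\lambda)$ contains
an admissible character.
\end{lem}

\begin{proof}
If $\varphi$ lies over $\lambda$, then $\lambda^N$ is contained in
$(\varphi_D)^N=\sum_{\mu\in\Irr(N/D)}\varphi\mu$. Thus $\Irr(N/D)$ acts
transitively on $\Omega=\Irr(N|\lambda)$ by multiplication. It also fixes
$\lambda^N$, so all members of $\Omega$ have the same degree and the same
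multiplicity in $\lambda^N$. Hence $|\Omega|\varphi(1)$ divides $|N:D|$. Now
apply Lemma \ref{affine}.
\end{proof}

\begin{lem}\label{oneprime}
Let $S$ be a nonabelian simple group. If at most one prime in $\pi$ divides
$|\Aut(S)|$, then $S$ is $\pi$-good.
\end{lem}

\begin{proof}
Take a datum for the Schur cover $L$. Each $t_\sigma(\varphi)\varphi(1)$
divides $|\Aut(S)|$, so we need only consider one prime $p$. Since $\lambda^L$
is $\sigma$-invariant, its degree $|L:D|$ is an integral combination of the
numbers $t_\sigma(\varphi)\varphi(1)$ with $\varphi\in\Irr(L|\lambda)$. One of
these has $p$-part at most $|L:D|_p$.
\end{proof}

The next lemma uses the valuation argument from the proof of
\cite[Proposition 4.4]{Lee}.

\begin{lem}\label{pgroup}
Let $(D,\lambda,\sigma)$ be a datum for a quasisimple group $L$. If $D/Z$ is a
$p$-group and $\lambda_Z=1$, then there is an admissible character.
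\end{lem}

\begin{proof}
We may assume that $Z=1$. Put $G=L\rtimes\langle\sigma\rangle$,
$H=D\times\langle\sigma\rangle$ and $\theta=\lambda\times1$, and let $x$ be the
$p'$-part of $\sigma$. A conjugate of $x$ lying in $H$ belongs to $xD$, whose
only $p'$-element is $x$. Therefore $\theta^G(x)=|C_G(x):H|$.

Let $v$ be a $p$-adic valuation on the algebraic numbers. Some
$\chi\in\Irr(G|\theta)$ satisfies $v(\chi(x))\le v(|C_G(x):H|)$. As
$|G:C_G(x)|\chi(x)/\chi(1)$ is an algebraic integer, $\chi(1)_p$ divides
$|G:H|=|L:D|$.

Let $\varphi$ be a constituent of $\chi_L$ lying over $\lambda$. Since $G/L$ is
cyclic, $\chi(1)=t_\sigma(\varphi)\varphi(1)$, and $\chi$ vanishes off the
inertia group of $\varphi$. Now $\chi(x)\ne0$, so $t_\sigma(\varphi)$ is a
power of $p$. Finally, $\varphi(1)_{p'}$ divides $|L|_{p'}=|L:D|_{p'}$.
\end{proof}

\begin{rem}
Given a datum for $L$, let $\Psi$ be a character of $L$ with
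$\Psi_Z=\Psi(1)\lambda_Z$. By the triangle inequality, $\Psi_D$ contains
$\lambda$ as soon as
\begin{equation}\label{test}
\sum_{1\ne xZ\in D/Z}\frac{|\Psi(x)|}{\Psi(1)}<1.
\end{equation}
\end{rem}

\section{{\bf Direct powers and cycle products}}\label{sec:cycle}

Let $L$ be the Schur cover of a nonabelian simple group $S$. An automorphism
$\tau$ of $L^m=L_1\times\dots\times L_m$ permutes the factors. If $L_i$ lies in
a cycle of length $k$, then the restriction of $\tau^k$ to $L_i$ is the
\emph{cycle product} of $\tau$ at $i$ (cf.\ \cite[\S4.2]{JK}, \cite[\S3]{Ma}).

\begin{prop}\label{power}
If $S$ is $\pi$-good, then every datum $(E,\lambda,\sigma)$ for $L^m$ has a
$\pi$-admissible character.
\end{prop}

\begin{proof}
Let $D_i$ be the projection of $E$ to $L_i$. Then $D_i/Z(L_i)$ is cyclic, and
$\widetilde E=\prod_iD_i$ is a $\sigma$-stable abelian group containing $E$. By
Lemma \ref{abelian}, $\lambda$ has an extension $\mu=\bigotimes_i\mu_i$ to
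$\widetilde E$ such that $a=t_\sigma(\mu)$ divides $|\widetilde E:E|$. Put
$\tau=\sigma^a$.

Consider a cycle $c$ of $\tau$ on the factors, of length $k$, and choose
$i\in c$. The cycle product at $i$ fixes $\mu_i$. It acts trivially on
$D_i/Z(L_i)$, because $\tau$ acts trivially on $E/Z(L^m)$. Since $S$ is
$\pi$-good, there is $\varphi_c\in\Irr(L_i|\mu_i)$, with orbit length $t=t_c$
under $\tau^k$, such that
\begin{equation}\label{local}
(t\,\varphi_c(1))_\pi\quad\text{divides}\quad|L_i:D_i|.
\end{equation}
Each translate of $\varphi_c$ by a power of $\tau$ is a character of some $L_j$
with $j\in c$. It lies over $\mu_j$ and is fixed by $\tau^{kt}$.

Put $\rho=\tau^{t^k}$ and $d=\gcd(k,t^k)$. Every prime occurs in $k$ with
exponent at most $k-1$, so $t$ divides $t^k/d$. The cycles of $\rho$ on $c$
have length $k/d$, and $\rho^{k/d}=\tau^{k\,t^k/d}$ is a power of $\tau^{kt}$.
Choose a translate of $\varphi_c$ on one factor in each $\rho$-cycle, and carry
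it around that cycle by $\rho$. The tensor product of these characters is a
$\rho$-invariant irreducible character of $\prod_{j\in c}L_j$. It lies over
$\bigotimes_{j\in c}\mu_j$ and has degree $\varphi_c(1)^k$.

Taking the product over all $c$, we obtain $\varphi\in\Irr(L^m|\mu)$ such that
$t_\sigma(\varphi)\varphi(1)$ divides
$a\prod_c\bigl(t_c\,\varphi_c(1)\bigr)^{|c|}$. By \eqref{local}, the $\pi$-part
of this number divides $|\widetilde E:E|\prod_i|L_i:D_i|=|L^m:E|$.
\end{proof}

\section{{\bf The reduction to simple groups}}\label{sec:red}

For the sake of induction we allow $H$ to be cyclic modulo a central subgroup.

\begin{thm}\label{reduction}
Let $Z\le H\le G$, with $Z$ central in $G$ and $H/Z$ cyclic, and let
$\theta\in\Irr(H)$. Suppose that every nonabelian simple section of $G/Z$ is
$\pi$-good. Then there is $\chi\in\Irr(G|\theta)$ such that $\chi(1)_\pi$
divides $|G:H|$.
\end{thm}

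\begin{proof}
We use induction on $|G:Z|$, the case $G=Z$ being trivial. Let $N/Z$ be a
minimal normal subgroup of $G/Z$. Put $D=H\cap N$ and $\lambda=\theta_D$, and
let $\sigma$ be conjugation on $N$ by a generator of $H$ modulo $Z$. As $H$ is
abelian, $\sigma$ centralizes $D$.

We claim that there is a $\pi$-admissible $\varphi\in\Irr(N|\lambda)$. If $N/Z$
is abelian, this is Lemma \ref{abelian}. Otherwise $N/Z\cong S^m$ and $N=ZN'$.
There is a central surjection $\kappa:L^m\to N'$, where $L$ is the Schur cover
of $S$, and $\sigma$ lifts to $L^m$. With $E=\kappa^{-1}(D)$, the triple
$(E,\lambda\circ\kappa,\sigma)$ is a datum, and $|L^m:E|=|N:D|$. The character
given by Proposition \ref{power} is trivial on $\ker\kappa$. It extends to $N$
by letting $Z$ act through $\lambda$, with the same degree and orbit length.
This proves the claim.

Since $(\theta^{HN})_N=\lambda^N$, some $\psi\in\Irr(HN)$ lies over both
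$\theta$ and $\varphi$. Let $I$ be the inertia group of $\varphi$ in $G$ and
put $K=I\cap HN$, so that $|HN:K|=t_\sigma(\varphi)$. By the Clifford
correspondence, $\psi=\psi_0^{HN}$ with $\psi_0\in\Irr(K|\varphi)$. As $K/N$ is
cyclic, $\psi_0$ extends $\varphi$.

By \cite[Theorem 11.28]{I}, the character triple $(I,N,\varphi)$ is isomorphic
to a triple $(I^*,N^*,\varphi^*)$ with $N^*$ central in $I^*$. Under this
isomorphism, $\psi_0$ becomes a linear character of a subgroup $K^*$ with
$K^*/N^*$ cyclic. The group $I^*/N^*\cong I/N$ is a section of $G/Z$ of smaller
order, so the induction hypothesis applies to it. Transporting the result back,
we obtain $\xi\in\Irr(I|\psi_0)$ such that $(\xi(1)/\varphi(1))_\pi$ divides
$|I:K|$.

The character $\chi=\xi^G$ is irreducible. It is a constituent of
$\psi_0^G=\psi^G$, and hence of $\theta^G$. Moreover $\chi(1)_\pi$ divides
\[
|G:K|\,\varphi(1)=|G:HN|\,t_\sigma(\varphi)\,\varphi(1),
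\]
whose $\pi$-part divides $|G:HN|\,|N:D|=|G:H|$.
\end{proof}

\section{{\bf Alternating groups}}\label{sec:alt}

Let $\widetilde S_n$ be a Schur double cover of $S_n$. We recall the degree
formulas from \cite{JK,HH}. If $\chi$ is the character of $S_n$ labelled by a
partition $\mu$, then $n!/\chi(1)$ is the product of the hook lengths of $\mu$.
If $\chi$ is a spin character labelled by a strict partition $\mu$ with $l$
parts, then
\begin{equation}\label{spin}
2^{\lfloor(n-l)/2\rfloor}\frac{n!}{\chi(1)}
=\prod_i\mu_i!\prod_{i<j}\frac{\mu_i+\mu_j}{\mu_i-\mu_j}.
\end{equation}
The right side is the product of the bar lengths of $\mu$. Those of row $i$ are
the numbers $1,\dots,\mu_i$ other than the $\mu_i-\mu_j$, together with the
$\mu_i+\mu_j$, where $j>i$.

\begin{prop}\label{alt}
The group $A_n$ is good for all sufficiently large $n$.
\end{prop}

\begin{proof}
Take a datum for $L=2.A_n$, and let $h\in A_n$ generate $D/Z$. The automorphism
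$\sigma$ is induced by $\widetilde S_n$. If
$\chi\in\Irr(\widetilde S_n|\lambda)$ and $\varphi$ is a constituent of
$\chi_L$ over $\lambda$, then $t_\sigma(\varphi)\varphi(1)$ divides $\chi(1)$.
So it suffices to find such a $\chi$ with
\begin{equation}\label{altgoal}
2\,o(h)\quad\text{dividing}\quad n!/\chi(1).
\end{equation}

\emph{Case 1: every prime divisor of $o(h)$ is less than $n-6$.} Choose a
minimal set of cycles of $h$ whose lengths have least common multiple $o(h)$,
and let $c$ be their number. The lengths are distinct and at least $2$, so
$c\le\sqrt{2n}$. Put $M=n-2c-1$.

Every prime divisor $\ell$ of $o(h)$ is at most $M$. Otherwise $\ell>n/2$, so
one chosen cycle has length $\ell$, and the others give
$2+3+\dots+c\le n-\ell\le2c$. This forces $c\le3$ and $\ell\ge n-6$, a
contradiction. Each prime power dividing $o(h)$ is at most $n$, and
$M=n-O(\sqrt n)$. Legendre's formula therefore shows that, for large $n$,
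\begin{equation}\label{fact}
2^{\lfloor n/2\rfloor+1}o(h)\quad\text{divides}\quad M!.
\end{equation}

Choose a point in each of the $c$ cycles, and let $\widetilde S_{n-c}$ be the
preimage of their pointwise stabilizer. It meets $D$ in $Z$. Let $\beta$ be its
trivial character if $\lambda_Z=1$, and a basic spin character otherwise. By
Mackey's formula, some constituent $\chi$ of $\beta^{\widetilde S_n}$ lies over
$\lambda$. By the branching rules, its label satisfies $\mu_1\ge n-c$, and so
$\mu_1-\mu_2\ge n-2c$. The hook lengths, or bar lengths, of the first row then
include $1,\dots,M$. Now \eqref{fact} gives \eqref{altgoal}.

\emph{Case 2: a prime $\ell\ge n-6$ divides $o(h)$.} Then $o(h)$ divides
$60\ell$. The degree $n!/o(h)$ of $\lambda^{\widetilde S_n}$ is prime to
$\ell$, so we can choose a constituent $\chi$ of degree prime to $\ell$. Its
label $\mu$ has a hook, or a bar, of length $\ell$.

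If $\chi$ is a character of $S_n$, at most six boxes of $\mu$ lie outside the
first row and column. Hence $n!/\chi(1)$ is divisible by
$(\lfloor n/2\rfloor-10)!$. If $\chi$ is a spin character, then
$\mu_1+\mu_2\ge n-6$, so $\mu$ has at most five parts. For $p=2,3,5$ the
$p$-adic valuation of the right side of \eqref{spin} is then at least
$n/(p-1)-O(\log n)$. In both cases $120\ell$ divides $n!/\chi(1)$ when $n$ is
large.
\end{proof}

\section{{\bf Groups of Lie type}}\label{sec:lie}

\begin{notation}
Let $\bG$ be a simple, simply connected algebraic group of rank $r$ in
characteristic $p$, with $n_+$ positive roots and Weyl group $W$. Let $F$ be a
Steinberg endomorphism such that $L=\bG^F$ is quasisimple, and put $Z=Z(L)$.
Define $q$ by $|L|_p=q^{n_+}$. Thus $q$ is irrational for the Suzuki and Ree
groups. For $x\in\bG$ put $d(x)=\frac12\dim x^{\bG}$.
\end{notation}

With finitely many exceptions, the Schur cover of a simple group of Lie type is
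such a group $L$. Every automorphism of $L$ is induced by a bijective
endomorphism of $\bG$ commuting with $F$ (see \cite[\S\S2.5, 6.1]{GLS}). We use
two further standard facts.
\begin{itemize}
\item[(F1)] In a simple algebraic group of rank $r$, every noncentral class has
dimension at least $2r$. Indeed, the least dimension is $2r$ in types $A$, $B$
and $C$, it is $4r-6$ in type $D$, and it is $6,16,22,34,58$ in the exceptional
types.
\item[(F2)] The order of a unipotent element is at most the least power of $p$
which is not smaller than the Coxeter number $h$ \cite{T}. In particular it is
at most $\max(p,h^2)$, which is at most $q^r$ for all but finitely many $L$.
\end{itemize}

An irreducible character of $L$ is \emph{regular} if it occurs in a
Gelfand--Graev character. Let $\bT$ be an $F$-stable maximal torus, let
$T=\bT^F$, and let $\eta\in\Irr(T)$. The pair $(\bT,\eta)$ determines a
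semisimple class $(s^*)$ in the dual group, and $s^*=1$ only if $\eta=1$. Let
$\Phi=\Phi(\bT,\eta)$ be the sum of the regular characters in the corresponding
rational Lusztig series, and let $e$ be their number. The following holds by
\cite[Theorem 10.7]{DL} and \cite[Chapter 14]{DM}.
\begin{itemize}
\item[(R1)] The diagonal automorphisms permute the constituents of $\Phi$
transitively, so $e$ divides $|Z|$. Their central character is $\eta_Z$.
\item[(R2)] $\Phi$ is an average of Deligne--Lusztig characters
$\pm R_{\bT'}(\eta')$, each taken with the sign that makes its degree
$|L|_{p'}/|\bT'^F|$ positive.
\item[(R3)] $\Phi(1)=|L|_{p'}|C|_p/|C|_{p'}$, where $C$ is the group of
rational points of the connected centralizer of $s^*$. The group $C$ contains a
subgroup of order $|T|$.
\end{itemize}
Automorphisms of $L$ permute the Gelfand--Graev characters, and they permute
the Lusztig series compatibly with their action on pairs $(\bT,\eta)$. So an
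automorphism which fixes $(\bT,\eta)$ also fixes $\Phi$.

We first obtain the required divisibility.

\begin{prop}\label{divide}
Let $(D,\lambda,\sigma)$ be a datum for $L$ with $|D|_p\le q^r$. Let $\lambda'$
be a nontrivial $\sigma$-invariant linear character of $D_{p'}$ with
$\lambda'_Z=\lambda_Z$, and let $\bT$ be a maximally split torus of
$C_{\bG}(D_{p'})$. Then $\lambda'$ has an extension $\eta\in\Irr(T)$ such that
\[
t_\sigma(\varphi)\,\varphi(1)\quad\text{divides}\quad|L:D|
\]
for some constituent $\varphi$ of $\Phi(\bT,\eta)$. If $|Z|\le2$, this holds
for every constituent.
\end{prop}

\begin{proof}
Write $D_{p'}=\langle s\rangle Z$. As $\bG$ is simply connected,
$\bC=C_{\bG}(s)$ is connected reductive, and $D_{p'}\le Z(\bC)\le\bT$. The
group $\bC$ is $\sigma$-stable, and its maximally split tori are conjugate
under $\bC^F$. Composing $\sigma$ with conjugation by an element of $\bC^F$
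changes neither its action on $D_{p'}$ nor its action on $\Irr(L)$. So we may
assume that $\sigma$ stabilizes $\bT$.

By Lemma \ref{abelian}, $\lambda'$ has an extension $\eta$ such that
$a=t_\sigma(\eta)$ divides $|T:D_{p'}|$. By (R3), $a\,\Phi(1)_{p'}$ divides
$|L:D|_{p'}$. Since $\eta\ne1$ and the dual group is adjoint, $s^*$ is
noncentral. By (R3) and (F1),
\[
|L|_p/\Phi(1)_p=|L|_p/|C|_p\ge q^r\ge|D|_p.
\]
Therefore $a\,\Phi(1)$ divides $|L:D|$.

The automorphism $\sigma^a$ fixes $\Phi$, and it normalizes the abelian group
of outer diagonal automorphisms. By (R1) and Lemma \ref{affine}, some
constituent $\varphi$ has a $\sigma^a$-orbit of length dividing $e$. If
$e\le2$, every constituent does. For such a $\varphi$, the number
$t_\sigma(\varphi)\varphi(1)$ divides $ae\,\varphi(1)=a\,\Phi(1)$.
\end{proof}

It remains to show that these characters lie over $\lambda$. In the next two
lemmas $(D,\lambda,\sigma)$ is a datum for $L$, and $\Phi=\Phi(\bT,\eta)$ for
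any pair with $\eta_Z=\lambda_Z$.

\begin{lem}\label{large}
There is $r_0$ such that, if $r\ge r_0$, every constituent $\varphi$ of $\Phi$
lies over $\lambda$.
\end{lem}

\begin{proof}
We may assume that $L$ is classical. Its natural module $V$ has dimension at
most $2r+1$ over a field of order at most $q^2$. Let $\supp(x)$ be the least
codimension of an eigenspace of $x$ on $V$ over the algebraic closure. Larsen
and Tiep \cite{LT} proved that there is an absolute constant $c>0$ with
\[
|\varphi(x)|/\varphi(1)\le\varphi(1)^{-c\,\supp(x)/r}
\qquad\text{for all }\varphi\in\Irr(L),\ x\in L.
\]
By (R1) and (R2), $\varphi(1)\ge|L|_{p'}/\bigl((r+1)(q+1)^r\bigr)$, which is at
least $q^{r^2/3}$ for large $r$. So the ratio above is at most
$q^{-cr\supp(x)/3}$.

Let $x\notin Z$, so that $j=\supp(x)\ge1$. The minimal polynomial of $x$ on $V$
has degree at most $j+1$. Hence the order of $xZ$ is at most
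$q^{2(j+1)}\le q^{4j}$. A cyclic group has at most $y^2$ elements of order at
most $y$. The sum in \eqref{test} is therefore at most
$\sum_{j\ge1}q^{(8-cr/3)j}$. This is less than $1$ for large $r$, uniformly in
$q\ge2$.
\end{proof}

\begin{lem}\label{bounded}
Fix $r\ge2$ and let $q$ be sufficiently large. Then some constituent of $\Phi$
lies over $\lambda$. If $r\ge3$ or $\bG$ has type $A_2$, then every constituent
does.
\end{lem}

\begin{proof}
Implied constants depend only on $r$. We first show that
\begin{equation}\label{count}
\sum_{x\in D\setminus Z}q^{-d(x)}=O(q^{1-r}).
\end{equation}
Write $x=x_sx_u$ for the Jordan decomposition. All the $x_s$ lie in one maximal
torus, and by (F2) there are $O(q)$ possibilities for $x_u$. By (F1), the terms
with $x_s\in Z$ contribute $O(q^{1-r})$.

Suppose that $x_s\notin Z$. There are $O(1)$ possibilities for
$C_{\bG}(x_s)$. Fix one, and let $k$ be the dimension of its centre. There are
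then $O(q^k)$ possibilities for $x_s$, and we claim that $d(x_s)\ge r+k-1$. For
$k=0$ this follows from (F1). For $k\ge1$, the root system of $C_{\bG}(x_s)$
lies in a Levi subsystem of corank $k$. This can be enlarged to a maximal
proper Levi subsystem in $k-1$ steps, each adding at least one positive root,
and by (F1) at least $r$ positive roots remain outside. This proves the claim.
If $x_u\ne1$, then $d(x)\ge d(x_s)+1$. Summing these contributions gives
\eqref{count}.

Let $\varphi$ be a constituent of $\Phi$. By (R1) and (R2),
$\varphi(1)^{-1}=O(q^{-n_+})$. Also
$|\varphi(x)|^2\le|C_L(x)|=O(q^{2n_++r-2d(x)})$. Thus
\begin{equation}\label{crude}
|\varphi(x)|/\varphi(1)=O(q^{r/2-d(x)}).
\end{equation}
By \eqref{count}, the sum in \eqref{test} is $O(q^{1-r/2})$. This settles the
case $r\ge3$.

Now let $r=2$. By the character formula \cite[Theorem 4.2]{DL},
$R_{\bT'}(\eta')(x)$ is a sum of at most $|W|$ values $Q_{\bT''}(x_u)$ of Green
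functions of $C_{\bG}(x_s)$, multiplied by roots of unity. The orthogonality
relation for Green functions \cite[Theorem 6.9]{DL} gives
\[
Q_{\bT''}(x_u)^2\le|W|\,|C_L(x)|/|\bT''^F|=O(q^{2n_+-2d(x)}).
\]
By (R2), $|\Phi(x)|/\Phi(1)=O(q^{-d(x)})$. So \eqref{count} shows that
\eqref{test} holds for $\Phi$, and some constituent lies over $\lambda$.

Finally, suppose that $\bG$ has type $A_2$. The diagonal automorphisms fix the
$L$-class of $x$ unless $x$ is a scalar multiple of a regular unipotent
element. When they fix it, $\varphi(x)/\varphi(1)=\Phi(x)/\Phi(1)$ by (R1).
There are $O(q)$ other elements in $D$. They have $d(x)=3$, so by \eqref{crude}
they contribute $O(q^{-1})$ in total. Hence \eqref{test} holds for every
$\varphi$.
\end{proof}

\begin{prop}\label{lie}
All but finitely many simple groups of Lie type with $r\ge2$ are good.
\end{prop}

\begin{proof}
After excluding finitely many groups, we may assume that $L$ is the Schur
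cover, that unipotent elements have order at most $q^r$, and that Lemma
\ref{large} or Lemma \ref{bounded} applies. Take a datum for $L$.

If $D_{p'}=Z$ and $\lambda_Z=1$, use Lemma \ref{pgroup}. Otherwise let
$\lambda'$ be the restriction of $\lambda$ to $D_{p'}$ if this is nontrivial,
and a nontrivial linear character of $D_{p'}/Z$ if it is trivial. In both cases
$\lambda'$ is $\sigma$-invariant, so Proposition \ref{divide} applies. If
$r\ge3$ or $\bG$ has type $A_2$, the constituent which it provides lies over
$\lambda$. In the remaining types $|Z|\le2$, so any constituent lying over
$\lambda$ is admissible.
\end{proof}

\section{{\bf Example: the groups $\PSL_2(q)$}}\label{sec:ex}

In rank one no exceptions are needed.

\begin{prop}\label{psl2}
Every simple group $\PSL_2(q)$ is good.
\end{prop}

\begin{proof}
Since $\PSL_2(4)\cong\PSL_2(5)$, we assume that $q\ge5$. First take a datum for
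$L=\SL_2(q)$. As in the proof of Proposition \ref{lie}, either Lemma
\ref{pgroup} applies or we can choose $\lambda'$ and apply Proposition
\ref{divide}. In the second case $\Phi=\pm R_{\bT}(\eta)$ and $|Z|\le2$. So it
suffices to arrange that $\Phi_D$ contains $\lambda$.

Suppose that $\bT$ is split. Then $\Phi$ is induced from a linear character of
a Borel subgroup. Either $D\le T$, or $D/Z$ is a $p$-group. In both cases $D/Z$
has a regular orbit on the projective line, and Mackey's formula shows that
$\Phi_D$ contains $\lambda$.

Suppose that $\bT$ is not split. Then $D\le T$ and
$\Phi_T=|Z|\,(\lambda_Z)^T-\eta-\eta^{-1}$, so
\[
[\Phi_D,\lambda]=|Z|\,|T:D|-[\lambda',\lambda]-[\lambda'^{-1},\lambda].
\]
This is positive unless $D=T$. In that case we may take for $\lambda'$ any
nontrivial member of $\lambda\cdot\Irr(T/Z)$, since all of these are
$\sigma$-invariant. If $q$ is odd, then $|Z|=2$ and $|T:Z|\ge3$, and we choose
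$\lambda'\notin\{1,\lambda\}$. If $q$ is even, then $|T|\ge9$, and we choose
$\lambda'\notin\{1,\lambda,\lambda^{-1}\}$. The multiplicity is then positive.

This completes the proof unless $q=9$, when the Schur cover is $6.A_6$. There
it remains to treat data in which $\lambda_Z$ has order $3$ or $6$. Put
$m=|D:Z|\le5$, so that $|L:D|=360/m$. We use the character table in
\cite{ATLAS}.

If $\lambda_Z$ has order $3$, the degrees over $\lambda_Z$ are $3,3,6,9,15$.
The characters of degrees $9$ and $15$ are therefore $\sigma$-invariant. Their
values off $Z$ have absolute value at most $1$, so both lie over $\lambda$ by
\eqref{test}. The one of degree $15$ is admissible if $m\le4$, and the one of
degree $9$ is admissible if $m=5$.

If $\lambda_Z$ has order $6$, there are two characters of degree $6$ over
$\lambda_Z$. On elements of order $2,3,4,5$ modulo $Z$, their values have
absolute value $0,0,\sqrt2,1$. Both lie over $\lambda$ by \eqref{test}. If
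$m\ne4$, they are admissible because $12$ divides $360/m$. Let $m=4$. Since
$\lambda_Z$ is faithful, $\sigma$ centralizes $D$. The two characters take
opposite nonzero values on a generator of $D$ modulo $Z$, so $\sigma$ fixes
each of them. As $6$ divides $90$, they are admissible.
\end{proof}

\section{{\bf The conjecture of Navarro and Tiep}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (i) is Theorem \ref{reduction} with $Z=1$ and $\pi$ the set of all primes.
Part (ii) follows from the classification of finite simple groups and
Propositions \ref{alt}, \ref{lie} and \ref{psl2}. The first assertion of (iii)
is Proposition \ref{psl2}. Every simple section of $G$ is a section of a
composition factor, and by Dickson's theorem every nonabelian simple section of
a group $\PSL_2(q)$ is again of this form. So the second assertion follows from
(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
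Let $n_0$ be the product of the orders $|\Aut(S)|$ over the finitely many
nonabelian simple groups $S$ which are not good. Let $\pi$ consist of $p$ and
all primes not dividing $n_0$. A good simple group is $\pi$-good, and every
other nonabelian simple group is $\pi$-good by Lemma \ref{oneprime}. Theorem
\ref{reduction} now gives $\chi\in\Irr(G|\theta)$ such that $\chi(1)_\pi$
divides $|G:H|$. This is the first assertion.

Since $\chi(1)$ divides $|G|$, every prime in the denominator of
$|G:H|/\chi(1)$ also divides $|H|$. If $|H|$ and $n_0$ have exactly one common
prime divisor, take it to be $p$. If they have none, take any $p$. The
denominator is then $1$.
\end{proof}

\end{document}
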